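\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mB}{\mathsf{B}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\fy}{\mathsf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sum}{\mathfrak{Sum}}
\newcommand{\Prod}{\mathfrak{Prod}}
\newcommand{\Dial}{\mathfrak{Dial}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bemph}[1]{\textbf{\emph{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
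\newtheorem{example}[theorem]{Example}

\title{Dialectica Translations and G\"odel Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotta, Spadetto and de Paiva proved that, over a cartesian closed base, the instances of the Dialectica construction are the G\"odel fibrations, in which every formula has an $\exists\forall$ normal form whose matrix has certain universal properties. We show that neither the universal properties nor the exponentials have to be assumed. Over any category with finite products, a fibration is an instance of the Dialectica construction if and only if it admits a functorial choice of $\exists\forall$ normal forms obeying G\"odel's clauses for the two quantifiers. Such a choice is essentially unique, and every retract of a Dialectica fibration is a Dialectica fibration. For dependent quantifiers, along two arbitrary classes of display maps, the characterization and the closure under retracts hold exactly when certain idempotent display maps split. This condition can fail in a topos, even in the presence of dependent products. Adding G\"odel's clause for matrices gives a characterization that holds in every case.
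\end{abstract}

\section*{Introduction}
G\"odel's Dialectica interpretation \cite{godel} assigns to each formula $A$ of arithmetic a formula $A^D=\exists x\forall u\,A_D(x,u)$. The matrix $A_D$ is its own interpretation, and quantifiers are treated by the clauses
\begin{equation}\label{clauses}
(\exists y\,A)^D=\exists y,x\;\forall u\;A_D(y,x,u),\qquad
(\forall y\,A)^D=\exists f\;\forall y,u\;A_D(y,fy,u).
\end{equation}

De Paiva \cite{depaiva} turned the interpretation into a construction on categories, which Hyland \cite{hyland} and Biering \cite{biering} extended to fibrations. Hofstra \cite{hofstra} showed that the fibration $\Dial(\fp)$ is obtained from $\fp$ by freely adding first universal and then existential quantifiers, and that $\Dial$ is a pseudo-monad when the base is cartesian closed.

Trotta, Spadetto and de Paiva then identified the fibrations that arise in this way. Their main theorem \cite[Theorem 4.7]{tsp} says that a fibration with simple products and coproducts over a cartesian closed category has the form $\Dial(\fp')$ if and only if it is a \emph{G\"odel fibration}. Trotta, Weinberger and de Paiva \cite{twp} proved the corresponding theorem for dependent quantifiers, over a display map category with dependent products. To apply either theorem one has to exhibit enough \emph{quantifier-free} objects. These are defined by a strong property: every proof of an existential statement from such an object must contain a unique witness. A dual property is required for universal statements.

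In this paper we ask how much of this follows from the clauses \eqref{clauses} alone. Suppose that each formula $A$ of a fibration is naturally isomorphic to a formula $A^D$ in $\exists\forall$ form, and that $A\mapsto A^D$ respects proofs, substitution and \eqref{clauses}. No universal property is asked of the matrices. For simple quantifiers we prove that they are nevertheless quantifier-free, so that the fibration is an instance of the Dialectica construction. For dependent quantifiers we find the exact condition on the base under which the fibration must be such an instance.

\section*{Our contributions}
\begin{enumerate}[label=\arabic*.,wide=0pt]
\item \textit{We characterize Dialectica fibrations without quantifier-free objects and without exponentials.} Over a category with finite products, a fibration is a Dialectica fibration if and only if it has a \emph{Dialectica translation}, that is, an assignment $A\mapsto A^D$ as above (Theorem \ref{main}). The translation is unique up to a unique isomorphism. If the fibration is non-empty and has simple products, then cartesian closedness of the base and all the axioms of a G\"odel fibration become conclusions of the theorem.

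\item \textit{We prove that retracts of Dialectica fibrations are Dialectica fibrations.} This is also part of Theorem \ref{main}. In particular, over a cartesian closed base, every retract of a free algebra for the Dialectica monad is free.

\item \textit{We determine the exact range of these two results for dependent quantifiers.} We let $\exists$ and $\forall$ range over two arbitrary classes of display maps in an arbitrary category. The characterization and the closure under retracts are then both equivalent to a splitting condition on idempotent display maps (Theorem \ref{exact}). The condition holds for polynomials over any category with pullbacks. It fails for a class with dependent sums and products in a topos (Example \ref{topos}).

\item \textit{We give a characterization that needs no condition on the base.} Call a translation \emph{normal} if it adds no quantifiers to its own matrices. For all classes of display maps, the Dialectica fibrations are the fibrations with a normal translation (Theorem \ref{general}).

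\item \textit{We show that three natural strengthenings are false.} The isomorphism $A^D\cong A$ has to be natural, and closure under retracts fails both for proof-irrelevant doctrines and for longer quantifier prefixes (Examples \ref{natural}--\ref{prefix}).
\end{enumerate}

\section*{Related work}
The closest results are those of \cite{tsp} and \cite{twp}. They build on descriptions of existential completions due to Maietti and Trotta \cite{mt} and to Frey \cite{frey}; the proof-irrelevant theory is in \cite{doctrines}. We use the notion of quantifier-free object from \cite{tsp,twp}, and their recognition theorem for a single quantifier (Proposition \ref{recognition}). Applying that theorem twice already describes Dialectica fibrations by quantifier-free objects over any base (Proposition \ref{twice}), and we claim no novelty for this step. Our work is in constructing the quantifier-free objects from a translation.

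The formula for products in a coproduct completion is Hofstra's distributive law \cite{hofstra}. For quantifiers along all arrows, von Glehn \cite{vonglehn} showed that the distributive law exists only if the base is locally cartesian closed. Lemma \ref{skolem} is a version of these two facts for one product at a time.

Retracts of free algebras are a familiar subject for lax idempotent monads \cite{kock,hs}, where they are usually not free: a continuous lattice need not be algebraic. The idempotent in Lemma \ref{key} is modelled on Par\'e's way of producing an adjoint from a single triangle identity \cite[\S IV.1, Exercise 4]{maclane}, and the first part of that lemma is a standard argument about pointed endofunctors, cf.\ \cite{kelly}. Example \ref{posetal} adapts the known existence of projective distributive lattices that are not free \cite{bh}.

\section{Fibrations with quantifiers}
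We refer to \cite{jacobs} for background. All fibrations are over a fixed category $\mB$. They are cloven but need not be split, and we suppress the canonical isomorphisms between iterated reindexings. A \emph{morphism} of fibrations is a functor over $\mB$ preserving cartesian arrows, and transformations between morphisms are vertical. For $\fp\colon\mE\to\mB$ we write $\mE_I$ or $\fp_I$ for the fibre over $I$, and $\mE_u(A,B)$ for the set of arrows $A\to B$ over $u$.

The fibrewise opposite $\fp^{\op}$ has the same objects as $\fp$. Its arrows from $A$ to $A'$ over $w$ are the vertical arrows $w^*A'\to A$ of $\fp$, and the cartesian ones are those for which this vertical arrow is invertible.

\begin{definition}
A \bemph{display class} is a class of arrows of $\mB$ that contains the isomorphisms, is closed under composition, and whose members have pullbacks along all arrows, again in the class.
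\end{definition}

We fix two display classes: $\cF$ for the existential quantifier and $\cG$ for the universal one. In the \bemph{simple case}, $\mB$ has finite products and $\cF=\cG$ consists of the arrows isomorphic, over their codomain, to a projection $I\times X\to I$. For $g\colon U\to I$ in $\cG$ and any $y\colon Y\to I$, we denote the two legs of the pullback by $g_Y\colon U_Y\to Y$ and $y_U\colon U_Y\to U$.

Over a base without exponentials a Dialectica fibration has only some products, so we define products one at a time.

\begin{definition}
Let $g\colon U\to I$ be in $\cG$ and $A\in\mE_U$. A \bemph{cone} is a vertical arrow $\xi\colon g^*P\to A$ with $P\in\mE_I$. For $y\colon Y\to I$ and $C\in\mE_Y$, reindexing along $g$ and composing with $\xi$ gives a function
\[
\Phi^\xi_{y,C}\colon \mE_y(C,P)\longrightarrow\mE_{y_U}(g_Y^*C,A).
\]
If all these functions are bijective, we call $\xi$ a \bemph{product cone} and write $P=\prod_gA$. The fibration $\fp$ \bemph{has $\cG$-products} if $\prod_gA$ always exists. It \bemph{has $\cF$-coproducts} if $\fp^{\op}$ has $\cF$-products.
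\end{definition}

Thus $\fp$ has $\cG$-products when the functors $g^*$ have right adjoints satisfying the Beck--Chevalley condition (BCC). It has $\cF$-coproducts when there are cocartesian arrows $A\to\coprod_fA$ over all $f\in\cF$, and these are stable under pullback along cartesian arrows. We call them \emph{$\cF$-cocartesian} arrows.

\begin{remark}\label{test}
Suppose that $\fp$ has $\cF$-coproducts and that $C\to C'$ is $\cF$-cocartesian over $h$. By BCC, precomposition identifies $\Phi^\xi_{y,C'}$ with $\Phi^\xi_{yh,C}$. So a cone need only be tested against a class of objects from which every object receives an $\cF$-cocartesian arrow.
\end{remark}

Product cones are stable under reindexing. If $\prod_gA$ exists, then $\prod_h\prod_gA$ and $\prod_{hg}A$ have the same universal property. Let $\fp^\forall$ be the full subfibration of $\fp$ on the objects all of whose reindexings have products along all arrows of $\cG$. By these two facts $\fp^\forall$ is closed in $\fp$ under $\cG$-products. If $\fp$ has $\cG$-products, then $\fp^\forall=\fp$.

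\begin{definition}
A morphism between fibrations with $\cF$-coproducts \bemph{preserves quantifiers} if it preserves $\cF$-cocartesian arrows and product cones along arrows of $\cG$. We call $\fp$ a \bemph{retract} of $\fd$ if there are quantifier-preserving morphisms $s\colon\fp\to\fd$ and $r\colon\fd\to\fp$ with $rs\cong1$.
\end{definition}

We end the section with two notions concerning the base alone.

\begin{definition}
A \bemph{dependent product} of $f\colon X\to U$ in $\cF$ along $g\colon U\to I$ in $\cG$ consists of $k\colon Z\to I$ in $\cF$ and $v\colon U_Z\to X$ over $U$ such that, for every arrow $Y\to I$, the function
\[
(\mB/I)(Y,Z)\longrightarrow(\mB/U)(U_Y,X),\qquad z\longmapsto\hat z:=v\circ g^*z
\]
is bijective. An arrow of $\cF$ is \bemph{Skolemizable} if each of its pullbacks $X\to U$ has a dependent product along each arrow $U\to I$ of $\cG$.
\end{definition}

\begin{definition}
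An \bemph{$\cF$-idempotent} is a pair $(d,\varepsilon)$ of arrows $d\colon J\to I$ and $\varepsilon\colon J\to J$ of $\cF$ with $\varepsilon\varepsilon=\varepsilon$ and $d\varepsilon=d$. It is Skolemizable if $\varepsilon$ is. It \bemph{splits} if there are $\rho\colon J\to K$ and $\mu\colon K\to J$ with $\mu\rho=\varepsilon$, $\rho\mu=1$ and $d\mu\in\cF$. We define $\cG$-idempotents and their splittings in the same way.
\end{definition}

\begin{lemma}\label{projection}
In the simple case, every $\cF$-idempotent has $\varepsilon=1$.
\end{lemma}
\begin{proof}
There is $w\colon J\to W$ such that $\langle\varepsilon,w\rangle\colon J\to J\times W$ is invertible. The projection $J\times W\to J$ has the section $\langle1,w\rangle$, so $\varepsilon$ is a split epimorphism. We may therefore cancel $\varepsilon$ in $\varepsilon\varepsilon=\varepsilon$.
\end{proof}

\section{The Dialectica construction without exponentials}
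We recall the completions of \cite{hofstra}, in the dependent form used in \cite{twp}.

\medskip\noindent\textbf{Coproduct completion.}
An object of $\Sum_\cF(\fq)$ over $I$ is a pair $(f,\delta)$ with $f\colon X\to I$ in $\cF$ and $\delta\in\fq_X$. An arrow $(f,\delta)\to(f',\delta')$ over $u$ is an arrow $\phi\colon\delta\to\delta'$ in the total category of $\fq$ such that $f'\circ\fq(\phi)=u\circ f$. It is cartesian if and only if $\phi$ is cartesian and this square is a pullback. For $u\in\cF$, it is cocartesian if and only if $\phi$ is invertible. We regard $\fq$ as a full subfibration by identifying $\delta$ with $(1,\delta)$, so that $(f,\delta)=\coprod_f\delta$. If $\fp$ has $\cF$-coproducts, restriction is an equivalence between the $\cF$-coproduct-preserving morphisms $\Sum_\cF(\fq)\to\fp$ and all morphisms $\fq\to\fp$.

\medskip\noindent\textbf{Product completion.}
Dually, $\Prod_\cG(\fq)=\Sum_\cG(\fq^{\op})^{\op}$ freely adds $\cG$-products. Its objects are the pairs $(g,\alpha)=\prod_g\alpha$.

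\medskip\noindent\textbf{Dialectica construction.}
Put $\Dial(\fp')=\Sum_\cF(\Prod_\cG(\fp'))$. Its objects are triples $(f,g,\alpha)$, read as $\exists x\forall u\,\alpha$, and we call $\alpha$ the \emph{matrix}. A \bemph{Dialectica fibration} is a fibration equivalent to some $\Dial(\fp')$. In the simple case this is, up to equivalence, the construction of \cite{hofstra,tsp}.

\medskip
The next lemma says that every product that exists in a Dialectica fibration is given by the second clause of \eqref{clauses}. Let $\fq$ have $\cG$-products, let $g\colon U\to I$ be in $\cG$, and let $(f\colon X\to U,\delta)$ be an object of $\Sum_\cF(\fq)$. For $Y\to I$ and an arrow $x\colon U_Y\to X$ over $U$, put
\[
\delta[x]=\textstyle\prod_{g_Y}x^*\delta\in\fq_Y.
\]
A cone $g^*(k\colon Z\to I,\beta)\to(f,\delta)$ amounts to an arrow $v\colon U_Z\to X$ over $U$ and a vertical arrow $\phi\colon\beta\to\delta[v]$. Reindexing $\phi$ along $z\colon Y\to Z$ gives $\phi_z\colon z^*\beta\to\delta[\hat z]$.

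\begin{lemma}[Skolemization]\label{skolem}
The cone $(v,\phi)$ is a product cone if and only if $(k,v)$ is a dependent product of $f$ along $g$ and $\phi$ is invertible.
\end{lemma}
\begin{proof}
By Remark \ref{test} we need only test against $y\colon Y\to I$ and $\gamma\in\fq_Y$. The function $\Phi_{y,\gamma}$ is then
\[
\bigsqcup_{z}\fq_Y(\gamma,z^*\beta)\longrightarrow\bigsqcup_{x}\fq_Y(\gamma,\delta[x]),\qquad(z,\psi)\longmapsto(\hat z,\phi_z\psi),
\]
where $z$ ranges over $(\mB/I)(Y,Z)$ and $x$ over $(\mB/U)(U_Y,X)$. The two conditions clearly make it bijective.

Conversely, assume that it is always bijective. Given $x$, take $\gamma=\delta[x]$ and let $(z_0,\psi_0)$ be the preimage of $(x,1)$. Then $\hat z_0=x$. If also $\hat z=x$, then for $\gamma=z^*\beta$ both $(z,1)$ and $(z_0,\psi_0\phi_z)$ are sent to $(x,\phi_z)$, so $z=z_0$. Hence $(k,v)$ is a dependent product, and $\Phi_{y,\gamma}$ is bijective on each summand. For $y=k$ and $z=1$, the Yoneda lemma shows that $\phi$ is invertible.
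\end{proof}

\begin{cor}\label{products}
\begin{enumerate}[label=(\arabic*)]
\item If $\fq$ has $\cG$-products, the inclusion $\fq\to\Sum_\cF(\fq)$ preserves them.
\item For every morphism of fibrations $H$, the morphism $\Dial(H)$ preserves quantifiers.
\item In the simple case, if $\fp'$ has at least one object, then $\Dial(\fp')$ has simple products if and only if $\mB$ is cartesian closed.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) holds because an identity has an identity as dependent product. Part (2) holds because $\Prod_\cG(H)$ preserves $\cG$-products, so that $\Dial(H)$ preserves both conditions of Lemma \ref{skolem}.

For (3), an object of $\fp'$ over $V$ gives, by weakening and quantifying along $X\times V\to X$, an object of $\Prod_\cG(\fp')$ over every $X$. So by Lemma \ref{skolem}, all products exist exactly when all dependent products do. A dependent product of $V\times W\to V$ along $V\to1$ is an exponential $W^V$. Conversely, $I\times W^V\to I$ is a dependent product of $I\times V\times W\to I\times V$ along $I\times V\to I$.
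\end{proof}

\begin{remark}\label{restriction}
By (1), a quantifier-preserving morphism $\Dial(\fp')\to\fp$ restricts to a $\cG$-product-preserving morphism $\Prod_\cG(\fp')\to\fp^\forall$. By the universal properties of the two completions, transformations between quantifier-preserving morphisms $\Dial(\fp')\to\fp$ correspond bijectively to transformations between their restrictions to $\fp'$.
\end{remark}

\section{The notion of Dialectica translation}
In this section and the next, $\fp\colon\mE\to\mB$ has $\cF$-coproducts. We first recall quantifier-free objects, in a form adapted to the total category.

\begin{definition}
An object $A$ is \bemph{$\cF$-free} if, for every reindexing $A'$ of $A$ and every $\cF$-cocartesian $k\colon B\to C$, composition with $k$ is a bijection $\mE(A',B)\to\mE(A',C)$. A \bemph{cover} is an $\cF$-cocartesian arrow with $\cF$-free domain. We say that $\fp$ has \bemph{enough $\cF$-free objects} if every object has a cover.
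\end{definition}

An arrow $A'\to\coprod_fB$ over $u$ is a vertical arrow into $u^*\coprod_fB$, which by BCC is again a coproduct. A lifting of it to $B$ is a witness together with a vertical arrow into the corresponding instance of $B$. So in the simple case the $\cF$-free objects are the $\coprod$-quantifier-free objects of \cite[Definition 3.1]{tsp}. Note that any two covers of an object are isomorphic over it.

\begin{proposition}[\cite{tsp,twp}]\label{recognition}
The fibration $\Sum_\cF(\fq)$ has enough $\cF$-free objects, and these are the $(f,\delta)$ with $f$ invertible. Conversely, if $\fp$ has enough $\cF$-free objects and $\fq$ is the full subfibration on them, then the induced morphism $\Sum_\cF(\fq)\to\fp$ is an equivalence.
\end{proposition}
\begin{proof}
The arrows $(1,\gamma)\to(f,\delta)$ are the arrows $\gamma\to\delta$, so $(1,\gamma)$ is $\cF$-free and $(1,\delta)\to(f,\delta)$ is a cover. If $(f,\delta)$ is $\cF$-free, its identity is another cover, so $f$ is invertible. For the converse, the morphism is essentially surjective on fibres by hypothesis. For $\delta,\delta'$ in $\fq$ we have
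\[
\textstyle\mE_u(\coprod_f\delta,\coprod_{f'}\delta')\cong\mE_{uf}(\delta,\coprod_{f'}\delta')\cong\{\phi\colon\delta\to\delta'\mid f'\circ\fp(\phi)=uf\},
\]
so it is fully faithful.
\end{proof}

\begin{definition}
We call $\fp$ a \bemph{generalized G\"odel fibration} if it has enough $\cF$-free objects, the full subfibration $\fq$ on them has $\cG$-products, and $\fq^{\op}$ has enough $\cG$-free objects. The $\cG$-free objects of $\fq^{\op}$ are called \bemph{quantifier-free}. They form a full subfibration $\fp^0$ of $\fp$.
\end{definition}

\begin{proposition}\label{twice}
The Dialectica fibrations are the generalized G\"odel fibrations. If $\fp\simeq\Dial(\fp')$, then $\fp'\simeq\fp^0$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{recognition} to $\fp$ and $\cF$, and then to $\fq^{\op}$ and $\cG$.
\end{proof}

The G\"odel fibrations of \cite{tsp} are the generalized G\"odel fibrations, in the simple case, for which $\mB$ is cartesian closed, $\fp$ has simple products, and $\fq$ is closed under them. By Corollary \ref{products}, the last two requirements follow from the first.

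We now come to the notion that will replace quantifier-freeness. A formal prenex formula with matrix in $\fp^\forall$ can be evaluated in $\fp$. More precisely, the universal properties of the completions give morphisms
\[
\begin{aligned}
|{-}|&\colon\Prod_\cG(\fp^\forall)\to\fp, & |(g,\alpha)|&=\textstyle\prod_g\alpha,\\
\ev&\colon\Dial(\fp^\forall)\to\fp, & \ev(f,\delta)&=\textstyle\coprod_f|\delta|.
\end{aligned}
\]
The first preserves $\cG$-products and the second preserves $\cF$-coproducts.

\begin{definition}\label{translation}
A \bemph{Dialectica translation} of $\fp$ is a quantifier-preserving morphism $D\colon\fp\to\Dial(\fp^\forall)$ together with an isomorphism $\theta\colon\ev\circ D\cong1$. We write
\[
DA=(f_A,\delta_A),\qquad\delta_A=(g_A,\alpha_A).
\]
The translation is \bemph{normal} if $f_{\alpha_A}$ and $g_{\alpha_A}$ are invertible for every $A$.
\end{definition}

In logical terms, $D$ chooses a prenex form for each formula, acts on proofs, and commutes with substitution. By Lemma \ref{skolem}, preservation of quantifiers is the pair of clauses \eqref{clauses}. Normality is G\"odel's further clause that a matrix is its own interpretation. When $\fp$ has $\cG$-products, a translation is just a quantifier-preserving section, up to isomorphism, of $\ev\colon\Dial(\fp)\to\fp$. We do not assume that $\ev$ preserves products, that is, that $\fp$ validates Skolemization.

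\begin{proposition}\label{retract}
Every retract of a Dialectica fibration has a Dialectica translation. Every Dialectica fibration has a normal one.
\end{proposition}
\begin{proof}
Let $s\colon\fp\to\Dial(\fp')$ and $r\colon\Dial(\fp')\to\fp$ exhibit a retract. By Remark \ref{restriction}, $r$ restricts to $r_0\colon\fp'\to\fp^\forall$, and the universal properties give $r\cong\ev\circ\Dial(r_0)$. The morphism $D=\Dial(r_0)\circ s$ preserves quantifiers by Corollary \ref{products}, and $\ev\circ D\cong rs\cong1$. If $r=s=1$, every matrix $\alpha$ lies in $\fp'$ and $D\alpha=(1,1,\alpha)$.
\end{proof}

\section{A description of Dialectica fibrations by translations}
We now extract quantifier-free objects from a translation, one quantifier at a time. The following definition records what is used at each step.

\begin{definition}
An \bemph{$\cF$-presentation} of $\fp$ is a functor $M\colon\mE\to\mE$, not required to lie over $\mB$, with a natural transformation $c\colon M\to1$ such that:
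\begin{enumerate}[label=(P\arabic*)]
\item each $c_A\colon MA\to A$ is $\cF$-cocartesian;
\item if $h$ is cartesian, then so is $Mh$, and the naturality square of $c$ at $h$ lies over a pullback;
\item $M$ sends $\cF$-cocartesian arrows to isomorphisms.
\end{enumerate}
Given a presentation, we put
\[
f_A=\fp(c_A),\qquad e_A=c_{MA}\circ(Mc_A)^{-1}\colon MA\to MA,\qquad\varepsilon_A=\fp(e_A).
\]
\end{definition}

\begin{remark}\label{induced}
Let $s\colon\fp\to\Sum_\cF(\fq)$ and $r\colon\Sum_\cF(\fq)\to\fp$ preserve $\cF$-coproducts, with $rs\cong1$, and write $sA=(f_A,\delta_A)$. Then $MA=r\delta_A$, with $c_A\colon r\delta_A\to rsA\cong A$, is an $\cF$-presentation. This is immediate from the description of cartesian and cocartesian arrows in $\Sum_\cF(\fq)$. In particular, a Dialectica translation gives an $\cF$-presentation with $MA=|\delta_A|$.
\end{remark}

\begin{lemma}\label{key}
Let $(M,c)$ be an $\cF$-presentation of $\fp$ and let $A$ be an object.
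\begin{enumerate}[label=(\arabic*)]
\item $A$ is $\cF$-free if and only if $c_A$ has a section.
\item $(f_A,\varepsilon_A)$ is an $\cF$-idempotent.
\item $A$ has a cover if and only if $(f_A,\varepsilon_A)$ splits.
\item For $\cF$-free $A$, the section $\sigma_A$ of $c_A$ is unique, cartesian and natural in $A$, and $\sigma_Ac_A=e_A$.
\item $\varepsilon_A=1$ if and only if $f_{MA}$ is invertible. In this case $c_A$ is a cover, and it is invertible if $A$ is $\cF$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A$ is $\cF$-free, lift $1_A$ along $c_A$. Conversely, let $c_A\sigma=1$, let $k\colon B\to C$ be $\cF$-cocartesian and let $h\colon A\to C$. Put
\[
h'=c_B\circ(Mk)^{-1}\circ Mh\circ\sigma .
\]
Then $kh'=c_C\circ Mh\circ\sigma=hc_A\sigma=h$. If also $kh''=h$, then $h''=h''c_A\sigma=c_B\circ Mh''\circ\sigma=h'$. By (P2) the naturality square of $c$ at a cartesian arrow $A'\to A$ is a pullback in $\mE$. So $c_{A'}$ has a section too, and the same argument applies to $A'$.

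(2) The arrow $e_A$ is $\cF$-cocartesian, so $\varepsilon_A\in\cF$. Naturality gives $c_Ac_{MA}=c_A\circ Mc_A$, that is, $c_Ae_A=c_A$. Applying $M$ and cancelling $Mc_A$ gives $Me_A=1$. Naturality at $e_A$ now reads $e_Ac_{MA}=c_{MA}$, and so $e_Ae_A=e_A$.

(3) Let $(\rho,\mu)$ be a splitting. Choose $m\colon N\to MA$ cartesian over $\mu$, and let $t\colon MA\to N$ be the arrow over $\rho$ with $mt=e_A$. As $\mu$ is monic, the square $\varepsilon_A\circ1=\mu\circ\rho$ is a pullback. Hence $t$ is the pullback of $e_A$ along $m$, and it is $\cF$-cocartesian by BCC. The arrows $tmt$ and $t$ lie over $\rho$ and have the same composite with $m$, so they are equal. Since $tm$ is vertical and $t$ is cocartesian, $tm=1$.

The arrow $n=c_Am$ lies over $f_A\mu\in\cF$. It is cocartesian because $t$ and $nt=c_A$ are. Finally,
\[
c_N\circ Mt\circ(Mc_A)^{-1}\circ m=te_Am=1,
\]
so $N$ is $\cF$-free by (1), and $n$ is a cover.

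Conversely, let $n\colon N\to A$ be a cover. Let $m\colon N\to MA$ satisfy $c_Am=n$, and put $t=c_N\circ(Mn)^{-1}$. Then $nt=c_A$, so $ntm=n$, and $tm=1$ because $N$ is $\cF$-free. Moreover
\[
mt=c_{MA}\circ Mm\circ(Mn)^{-1}=c_{MA}\circ(Mc_A)^{-1}=e_A.
\]
Since $f_A\circ\fp(m)=\fp(n)\in\cF$, the pair $(\fp(t),\fp(m))$ is a splitting.

(4) Uniqueness follows from $\cF$-freeness. So does naturality: for $h\colon A\to A'$, both $Mh\circ\sigma_A$ and $\sigma_{A'}h$ lift $h$ along $c_{A'}$. Taking $n=1$ in the preceding paragraph gives $\sigma_Ac_A=e_A$. The first half of (3) gives a second splitting $e_A=mt$ with $m$ cartesian. Two splittings of an idempotent differ by an isomorphism, so $\sigma_A$ is cartesian.

(5) The idempotent $\varepsilon_A$ differs from $f_{MA}$ by an isomorphism, which gives the first claim. If $f_{MA}$ is invertible, so is the cocartesian arrow $c_{MA}$. Then $MA$ is $\cF$-free by (1), and $e_A=1$. The last claim follows from (4).
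\end{proof}

In the next two lemmas we fix a Dialectica translation of $\fp$, with its presentation $MA=|\delta_A|$. We write $\fq$ for the full subfibration of $\cF$-free objects, and $x_A=\fp(\sigma_A)$ for $A$ in $\fq$. The aim is to obtain a $\cG$-presentation of $\fq^{\op}$.

\begin{lemma}\label{middle}
\begin{enumerate}[label=(\arabic*)]
\item Every $\varepsilon_A$ is Skolemizable.
\item The subfibration $\fq$ is contained in $\fp^\forall$ and is closed under $\cG$-products.
\item There is a $\cG$-product-preserving morphism $T\colon\fq\to\Prod_\cG(\fp^\forall)$ with $TA=x_A^*\delta_A$ and $|TA|\cong A$ naturally in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The object $MA$ lies in $\fp^\forall$, and $D$ preserves reindexing and products. So every reindexing of $D(MA)$ has all $\cG$-products. By Lemma \ref{skolem}, $f_{MA}$ is Skolemizable, and hence so is $\varepsilon_A$. This proves (1).

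An object $A$ of $\fq$ is a reindexing of $MA$ by Lemma \ref{key}(4), so it lies in $\fp^\forall$. Let $\tau_A\colon TA\to\delta_A$ be cartesian over $x_A$. For $h\colon A\to A'$, write $\delta_h\colon\delta_A\to\delta_{A'}$ for the arrow underlying $Dh$. If $h$ is in $\fq$, naturality of $\sigma$ gives $\fp(Mh)\circ x_A=x_{A'}\circ\fp(h)$. So there is a unique $Th$ over $\fp(h)$ with $\tau_{A'}\circ Th=\delta_h\circ\tau_A$. This defines a morphism of fibrations $T$. Both $|\tau_A|$ and $\sigma_A$ are cartesian over $x_A$, so
\[
w_A=c_A\circ|\tau_A|\colon|TA|\to A
\]
is a vertical isomorphism. It is natural in $A$.

It remains to treat products. Let $g\colon U\to I$ be in $\cG$, let $A\in\fq_U$, and let $\xi\colon g^*P\to A$ be a product cone in $\fp$. Then $D\xi$ is a product cone $(v,\phi)$. By Lemma \ref{skolem}, $f_P$ has a unique section $z$ with $\hat z=x_A$, and $\phi_z$ is an isomorphism $z^*\delta_P\cong\prod_gTA$. Its transpose is a product cone $\zeta\colon g^*z^*\delta_P\to TA$.

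Let $\tau\colon z^*\delta_P\to\delta_P$ be cartesian over $z$, and let $\tau'\colon g^*z^*\delta_P\to\delta_{g^*P}$ be the induced cartesian arrow over $g^*z$. By construction $\tau_A\zeta=\delta_\xi\tau'$. Consider the vertical arrow $w=c_P\circ|\tau|$. Naturality of $c$, first at $g^*P\to P$ and then at $\xi$, gives
\[
\xi\circ g^*w=\xi\circ c_{g^*P}\circ|\tau'|=c_A\circ|\delta_\xi\tau'|=w_A\circ|\zeta|.
\]
The right-hand side is a product cone, as is $\xi$, so $w$ is invertible. Thus $|\tau|\circ w^{-1}$ is a section of $c_P$ over $z$. It follows that $P$ is $\cF$-free, that $x_P=z$, and that $T\xi=\zeta$. This proves (2) and (3).
\end{proof}

The morphism $T$ does not yet present $\fq^{\op}$, because its matrices need not lie in $\fq$. We replace each matrix by the part of it through which the product cone factors.

\begin{lemma}\label{second}
Suppose that $\fp$ has enough $\cF$-free objects, and write $TA=(t_A,LA)$. Then $\fq^{\op}$ has a $\cG$-presentation $(M',c')$ in which $c'_A$ lies over $t_A$. If $LA$ is $\cF$-free, then $M'A\cong LA$.
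\end{lemma}
\begin{proof}
\textit{Components.} Let $B$ be an object with a cover $N\to B$. A vertical arrow $h\colon C\to B$ with $C$ in $\fq$ has a unique lifting $\tilde h\colon C\to N$. Call $h$ a \emph{component} of $B$ if $\tilde h$ is cartesian. This does not depend on the cover. Components are stable under composition with vertical isomorphisms, and under reindexing because covers are. We need two further facts.
\begin{enumerate}[label=(\alph*)]
\item Every $h$ as above is a vertical arrow of $\fq$ followed by a component. To see this, factor $\tilde h$ as a vertical arrow followed by a cartesian one.
\item Such an $h$ factors through a component $j$ of $B$ if and only if $\fp(\tilde h)=\fp(\tilde\jmath)$, and the factorization is then unique. This holds because $\tilde\jmath$ is cartesian and liftings are unique. In particular, if $hl$ factors through $j$ for some vertical arrow $l$ of $\fq$, then so does $h$.
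\end{enumerate}

\textit{Construction.} Let $t_A\colon V_A\to\fp(A)$. The isomorphism $|TA|\cong A$ gives a product cone $\kappa_A\colon t_A^*A\to LA$. By (a) we may factor it as
\[
t_A^*A\xrightarrow{\ c'_A\ }M'A\xrightarrow{\ j_A\ }LA
\]
with $j_A$ a component. We regard $c'_A$ as an arrow $M'A\to A$ of $\fq^{\op}$ over $t_A$.

Consider an arrow $A\to A'$ of $\fq^{\op}$ over $a$, that is, a vertical arrow $h\colon a^*A'\to A$. The morphism $T^{\op}$ sends it to an arrow $u\colon V_A\to V_{A'}$ with $t_{A'}u=at_A$, together with a vertical arrow $\psi\colon u^*LA'\to LA$. Naturality of $|TA|\cong A$ says that $\psi\circ u^*\kappa_{A'}=\kappa_A\circ t_A^*h$. So $\psi\circ u^*j_{A'}\circ u^*c'_{A'}$ factors through $j_A$. By (b) there is a unique $\psi'\colon u^*M'A'\to M'A$ satisfying the first of the equations
\[
j_A\circ\psi'=\psi\circ u^*j_{A'},\qquad\psi'\circ u^*c'_{A'}=c'_A\circ t_A^*h,
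\]
and the second follows by uniqueness. Put $M'h=(u,\psi')$. Uniqueness makes $M'$ a functor, and the second equation says that $c'$ is natural.

\textit{The axioms.} If $\psi$ is invertible, then $j_A\psi'$ is a component, so the vertical arrow $\psi'$ is cartesian and hence invertible. If $h$ is cartesian in $\fq^{\op}$, then $\psi$ is invertible and $t_{A'}u=at_A$ is a pullback square; this gives (P2). If $h$ is $\cG$-cocartesian in $\fq^{\op}$, then $u$ and $\psi$ are invertible, since $T$ preserves $\cG$-products; this gives (P3). For (P1), let $A$ and $C$ be in $\fq_I$ and consider the functions
\[
\mE_I(C,A)\longrightarrow\mE_{V_A}(t_A^*C,M'A)\longrightarrow\mE_{V_A}(t_A^*C,LA)
\]
induced by $c'_A$ and $j_A$. The composite is bijective, and the second function is injective by (b). So the first is bijective. As $\fq$ has $\cG$-products, $c'_A$ is a product cone in $\fq$.

Finally, if $LA$ is $\cF$-free, its identity is a cover. Then $j_A$ is both vertical and cartesian, so it is invertible.
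\end{proof}

\begin{theorem}\label{general}
Let $\cF$ and $\cG$ be display classes in any category $\mB$, and let $\fp$ have $\cF$-coproducts.
\begin{enumerate}[label=(\arabic*)]
\item The fibration $\fp$ is a Dialectica fibration if and only if it has a normal Dialectica translation. The matrices of a normal translation are quantifier-free, and any two normal translations are related by a unique isomorphism compatible with $\theta$.
\item Suppose that all Skolemizable $\cF$-idempotents and all $\cG$-idempotents split. Then $\fp$ is a Dialectica fibration if and only if it has a Dialectica translation.
\end{enumerate}
\end{theorem}
\begin{proof}
Both ``only if'' statements are in Proposition \ref{retract}.

(2) Given a translation, Lemmas \ref{middle}(1) and \ref{key}(3) show that $\fp$ has enough $\cF$-free objects. By Lemma \ref{middle}(2), $\fq$ has $\cG$-products. By Lemmas \ref{second} and \ref{key}(3), $\fq^{\op}$ has enough $\cG$-free objects. Now apply Proposition \ref{twice}.

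(1) Let the translation be normal. Since $MA=\prod_{g_A}\alpha_A$, Lemma \ref{skolem} shows that $f_{MA}$ is a dependent product of $f_{\alpha_A}$ along $g_A$. So $f_{MA}$ is invertible, and every $c_A$ is a cover by Lemma \ref{key}(5). Also $\alpha_A$ is $\cF$-free, because $c_{\alpha_A}$ is invertible.

Let $A$ be in $\fq$. Then $c_A$ and $x_A$ are invertible, so $LA\cong\alpha_A$ in $\mE$, and $M'A\cong\alpha_A$ by Lemma \ref{second}. Hence $t_{M'A}$ is isomorphic to $g_{\alpha_A}$, which is invertible. By Lemma \ref{key}(5), applied to $(M',c')$, the arrow $c'_A$ is a cover in $\fq^{\op}$. So $\fp$ is a generalized G\"odel fibration, and $\alpha_A$ is quantifier-free.

For an arbitrary $A$, the arrow $Dc_A$ is $\cF$-cocartesian, so $\delta_{MA}\cong\delta_A$. Hence $\alpha_A\cong\alpha_{MA}$ is quantifier-free as well. Thus $D$ takes values in the full subfibration $\Dial(\fp^0)$, on which $\ev$ is an equivalence by the proof of Proposition \ref{twice}. The pair $(D,\theta)$ is a quasi-inverse of this equivalence, which gives the uniqueness.
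\end{proof}

We can now prove our main theorem, which concerns the original construction.

\begin{theorem}\label{main}
Let $\mB$ have finite products and let $\fp$ be a fibration over $\mB$ with simple coproducts. In the simple case, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\fp$ is a Dialectica fibration;
\item $\fp$ is a generalized G\"odel fibration;
\item $\fp$ is a retract of a Dialectica fibration;
\item $\fp$ has a Dialectica translation.
\end{enumerate}
Every Dialectica translation of $\fp$ is normal. It is therefore unique up to a unique isomorphism, and its matrices are quantifier-free. If these conditions hold and $\fp$ has at least one object, then $\fp$ has simple products if and only if $\mB$ is cartesian closed, and in that case $\fp$ is a G\"odel fibration in the sense of \cite{tsp}.
\end{theorem}
\begin{proof}
Proposition \ref{twice} gives (i)$\Leftrightarrow$(ii), and (i)$\Rightarrow$(iii) is trivial. Proposition \ref{retract} gives (iii)$\Rightarrow$(iv). Lemma \ref{projection} and Theorem \ref{general}(2) give (iv)$\Rightarrow$(i). The last sentence follows from Corollary \ref{products}.

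It remains to prove normality. By Lemmas \ref{projection} and \ref{key}(5), $f_{MA}$ is invertible for every $A$. It is a dependent product of $f_{\alpha_A}$ along $g_A$, and we may take these two arrows to be projections $X\times V\times W\to X\times V$ and $X\times V\to X$. So for each $Y\to X$ there is exactly one arrow $Y\times V\to W$. For $Y=X$, call it $w_0$. For $Y=X\times V\times W$, the arrows
\[
(x,v,w,v')\mapsto w\qquad\text{and}\qquad(x,v,w,v')\mapsto w_0(x,v)
\]
must agree. Substituting $v$ for $v'$ shows that $\langle1,w_0\rangle$ is inverse to $f_{\alpha_A}$. In particular $\alpha_A$ is $\cF$-free.

As $\alpha_A\cong\alpha_{MA}$ and $MA$ is $\cF$-free, we may now assume that $A$ is $\cF$-free. Then $c_A$ is invertible. As in the proof of Theorem \ref{general}(1), we get $M'A\cong\alpha_A$, and $g_{\alpha_A}$ is isomorphic to $t_{M'A}$. The latter is invertible by Lemmas \ref{projection} and \ref{key}(5), applied to $(M',c')$.
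\end{proof}

\section{On retracts of Dialectica fibrations}
One might hope that the splitting hypothesis in Theorem \ref{general}(2) is superfluous. We show that it is necessary, by building a retract from each idempotent. This takes three lemmas.

\begin{lemma}\label{evaluation}
If $\fp$ has $\cF$-coproducts and enough $\cF$-free objects, then $\ev\colon\Dial(\fp^\forall)\to\fp$ preserves quantifiers.
\end{lemma}
\begin{proof}
Let $(v,\phi)\colon g^*(k,\beta)\to(f,\delta)$ be a product cone. By Lemma \ref{skolem}, $z\mapsto\hat z$ is bijective and $|\beta|\cong\prod_{g_Z}v^*|\delta|$. For $y\colon Y\to I$ and an $\cF$-free $C\in\mE_Y$, the function $\Phi_{y,C}$ of the evaluated cone is the composite of the bijections
\[
\textstyle\mE_y(C,\coprod_k|\beta|)\cong\bigsqcup_z\mE_z(C,|\beta|)\cong\bigsqcup_z\mE_{\hat z}(g_Y^*C,|\delta|)\cong\mE_{y_U}(g_Y^*C,\coprod_f|\delta|).
\]
This suffices by Remark \ref{test}.
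\end{proof}

\begin{lemma}\label{section}
Let $\fq$ have $\cG$-products, and let $s\colon\fp\to\Sum_\cF(\fq)$ and $r\colon\Sum_\cF(\fq)\to\fp$ be morphisms with $rs\cong1$. If $H=sr$ preserves quantifiers, then $s$ preserves product cones.
\end{lemma}
\begin{proof}
Let $\xi$ be a product cone, and write $\zeta=s\xi$ as $(v,\phi)\colon g^*(k,\beta)\to(f,\delta)$. Then $r\zeta\cong\xi$ is a product cone. As $H\zeta\cong\zeta$, it suffices to show that $H\zeta$ is one. Fix $y\colon Y\to I$ and $\gamma\in\fq_Y$. With $z$ and $x$ as in the proof of Lemma \ref{skolem}, we have canonical arrows
\[
i_z\colon z^*\beta\to(k,\beta)\ \text{ over }y,\qquad
\omega_x\colon g_Y^*\delta[x]\to x^*\delta\to(f,\delta)\ \text{ over }y_U,
\]
and $\Phi^\zeta(i_z)=\omega_{\hat z}\circ g_Y^*\phi_z$. Since $H$ preserves quantifiers and $\gamma$ is $\cF$-free:
\begin{itemize}
\item each arrow $\gamma\to H(k,\beta)$ over $y$ is $Hi_z\circ\psi$ for some $z$ and some vertical $\psi$;
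\item each arrow $g_Y^*\gamma\to H(f,\delta)$ over $y_U$ is $H\omega_x\circ g_Y^*\chi$ for a unique pair $(x,\chi)$, with $\chi\colon\gamma\to H(\delta[x])$ vertical.
\end{itemize}
Let $b_x\colon r(\delta[x])\to r(k,\beta)$ be the unique arrow over $y$ with $\Phi^{r\zeta}(b_x)=r\omega_x$. Then $\Phi^{H\zeta}$ sends $sb_x\circ\chi$ to the arrow with pair $(x,\chi)$, so it is surjective. Injectivity of $\Phi^{r\zeta}$ gives $ri_z=b_{\hat z}\circ r\phi_z$, and hence $Hi_z\circ\psi=sb_{\hat z}\circ(H\phi_z\circ\psi)$. So every arrow $\gamma\to H(k,\beta)$ over $y$ has the form $sb_x\circ\chi$, and is determined by its image.
\end{proof}

The third lemma concerns a single display class. We shall use it for $\cG$ as well as for $\cF$.

\begin{lemma}\label{detect}
Let $(d\colon J\to I,\varepsilon)$ be an $\cF$-idempotent, and let $\iota\in\fq_J$ have no automorphism other than the identity in the total category of $\fq$. Let $s$ and $r$ be as in Remark \ref{induced}, with $sr\iota\cong(\varepsilon,\iota)$ over $J$. If $\fp$ has enough $\cF$-free objects, then $(d,\varepsilon)$ splits.
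\end{lemma}
\begin{proof}
We use the presentation of Remark \ref{induced}, and take $A=r(d,\iota)$. Then
\[
\textstyle sA\cong\coprod_d(\varepsilon,\iota)=(d\varepsilon,\iota)=(d,\iota).
\]
So there is an isomorphism $a\colon\iota\to\delta_A$ with $f_A\circ\fq(a)=d$. The isomorphism $sra\colon sr\iota\to sMA$ lies over $\fq(a)$. It gives an isomorphism $b\colon\iota\to\delta_{MA}$ with $f_{MA}\circ\fq(b)=\fq(a)\circ\varepsilon$. By the assumption on $\iota$, the isomorphism $\delta_{MA}\to\delta_A$ underlying $sc_A$ must be $ab^{-1}$. Hence
\[
\varepsilon_A=f_{MA}\circ\fq(ba^{-1})=\fq(a)\circ\varepsilon\circ\fq(a)^{-1}.
\]
Thus $(d,\varepsilon)$ is isomorphic to $(f_A,\varepsilon_A)$, which splits by Lemma \ref{key}(3).
\end{proof}

\begin{theorem}\label{exact}
For display classes $\cF$ and $\cG$ in any category $\mB$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every fibration with a Dialectica translation is a Dialectica fibration;
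\item every retract of a Dialectica fibration is a Dialectica fibration;
\item all Skolemizable $\cF$-idempotents and all $\cG$-idempotents split.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{general}(2) gives (iii)$\Rightarrow$(i), and Proposition \ref{retract} gives (i)$\Rightarrow$(ii). Assume (ii), and let $(d\colon J\to I,\varepsilon)$ be either a Skolemizable $\cF$-idempotent or a $\cG$-idempotent.

\medskip
\textit{Part I. An idempotent morphism.} Let $\fy$ be the discrete fibration $\mB/J\to\mB$, let $\fd=\Dial(\fy)$, and let $\iota\in\fd_J$ be the object $1_J$ of $\fy$. As $1_J$ is terminal in $\mB/J$, the only endomorphism of $\iota$ is the identity. Put $E=\coprod_\varepsilon\iota$ in the first case and $E=\prod_\varepsilon\iota$ in the second. A vertical endomorphism of $E$ is given by an endomorphism of $1_J$, so it is the identity. Moreover $E$ lies in $\fd^\forall$, by Lemma \ref{skolem} in the first case and Corollary \ref{products}(1) in the second.

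Let $H_0\colon\fy\to\fd^\forall$ be the morphism $x\mapsto x^*E$, and put $H=\ev\circ\Dial(H_0)\colon\fd\to\fd$. It preserves quantifiers by Corollary \ref{products}(2) and Lemma \ref{evaluation}. We have $H\iota\cong E$, and hence $HE\cong E$, since $\varepsilon\varepsilon=\varepsilon$. By Remark \ref{restriction} and the fibred Yoneda lemma, there is exactly one transformation between any two of $H$, $H^2$ and $H^3$, and it is invertible. In particular there is an isomorphism $\nu\colon H^2\to H$, and $H\nu=\nu H$.

\medskip
\textit{Part II. The retract.} Let $\fp$ have as objects the pairs $(A,a)$, where $A$ is in $\fd$ and $a\colon HA\to A$ is a vertical isomorphism with $Ha=\nu_A$. An arrow $(A,a)\to(A',a')$ is an arrow $h$ of $\fd$ with $ha=a'\circ Hh$. Let $s\colon\fp\to\fd$ forget $a$.

Suppose that $B$ is a reindexing, an $\cF$-coproduct or a $\cG$-product of $A$. Since $H$ preserves these constructions, $a$ induces a unique compatible isomorphism $b\colon HB\to B$. The uniqueness clause of the relevant universal property shows that $Hb=\nu_B$, and that mediating arrows between objects of $\fp$ are arrows of $\fp$. So $s$ creates and reflects cartesian arrows, $\cF$-cocartesian arrows and product cones. In particular $\fp$ is a fibration with $\cF$-coproducts, and $s$ preserves them.

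Define $r\colon\fd\to\fp$ by $rA=(HA,\nu_A)$, which is an object of $\fp$ because $H\nu=\nu H$. Then $sr=H$, and the arrows $a\colon(HA,\nu_A)\to(A,a)$ form an isomorphism $rs\cong1$. The morphism $r$ preserves quantifiers because $H$ preserves them and $s$ reflects them. The morphism $s$ preserves product cones by Lemma \ref{section}. So $\fp$ is a retract of $\fd$, and by (ii) it is a Dialectica fibration.

\medskip
\textit{Part III. The splitting.} In the first case, Lemma \ref{detect} applies with $\fq=\Prod_\cG(\fy)$.

In the second case $H$ preserves $\cF$-free objects, because it sends $\prod_gx^*\iota$ to $\prod_gx^*E$. In the presentation of $\fp$ given by Remark \ref{induced} we have $sMA=H\delta_A$, so every $f_{MA}$ is invertible. By Lemma \ref{key}(1) and (5), an object $A$ of $\fp$ is $\cF$-free exactly when $f_A$ is invertible, that is, when $sA$ is $\cF$-free. Hence $r$ and $s$ restrict, up to equivalence, to morphisms between $\Prod_\cG(\fy)$ and the subfibration $\fq'$ of $\cF$-free objects of $\fp$. The restrictions preserve $\cG$-products by Corollary \ref{products}(1), and $\fq'^{\op}$ has enough $\cG$-free objects by Proposition \ref{twice}. After taking opposites, Lemma \ref{detect} applies with $\cG$ in place of $\cF$ and with $\fq=\fy^{\op}$.
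\end{proof}

\begin{example}
Condition (iii) holds if each of $\cF$ and $\cG$ is of one of the following kinds.
\begin{itemize}
\item The product projections, a class of monomorphisms, or a class of epimorphisms. Here $\varepsilon=1$.
\item All arrows of a category with pullbacks. Here $\varepsilon$ splits because $\mB/I$ has equalizers. This covers polynomials and the dependent Dialectica construction over such a category.
\item A class closed under retracts, in a category in which idempotents split.
\end{itemize}
\end{example}

\begin{example}\label{topos}
In Appendix \ref{appendix} we construct a display class $\cF$ in a topos that has all dependent products and has an $\cF$-idempotent which does not split. Take $\cG=\cF$. The proof of Theorem \ref{exact} gives a fibration with all $\cF$-products and $\cF$-coproducts that is a retract of a Dialectica fibration but is not one. It has a Dialectica translation, but no normal one. So (iii) is not automatic in the setting of \cite{twp}.
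\end{example}

We return to the simple case for three examples that mark the limits of Theorem \ref{main}. Let $\mathbf 1$ be the identity fibration on $\mathbf{Set}$. We write the objects of $\Dial(\mathbf 1)$ as triples of sets $(I,X,U)$.

\begin{example}[Naturality of $\theta$ is needed]\label{natural}
Let $\fp$ be the full subfibration of $\Dial(\mathbf 1)$ on the triples with $U$ empty or infinite. It is closed under both quantifiers, which send $(I\times Y,X,U)$ to $(I,Y\times X,U)$ and to $(I,X^Y,Y\times U)$. Let $H\colon\mathbf 1\to\fp$ send $I$ to $(I,1,\mathbb N)$, and let $D$ be the restriction of $\Dial(H)$ to $\fp$. Then $D$ preserves quantifiers, and for every object
\[
\ev\,D(I,X,U)\cong(I,X,U\times\mathbb N)\cong(I,X,U).
\]

However, $\fp=\Sum_\cF(\fq)$, where $\fq^{\op}$ consists of the objects $(I,U)$ of $\Sum_\cG(\mathbf 1)$ with $U$ empty or infinite. A cover $(I,U)\to(1,\mathbb N)$ in $\fq^{\op}$ would have $I$ non-empty and $U$ infinite. Such an $(I,U)$ is not $\cG$-free, since the cocartesian arrow $(I\times2,U)\to(I,2\times U)\cong(I,U)$ has no section. So $\fp$ is not a Dialectica fibration.
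\end{example}

\begin{example}[Proof relevance is needed]\label{posetal}
The G\"odel doctrines of \cite{doctrines} are defined like G\"odel fibrations, but with posets as fibres and without uniqueness of witnesses. They are not closed under retracts.

Take the non-empty sets as base, and assume the axiom of choice. For a poset $P$, let $\underline P$ be the doctrine $I\mapsto P^I$. Let $\mathcal DP$ be the poset of non-empty down-sets under inclusion, and $\mathcal UP$ that of non-empty up-sets under reverse inclusion. Let $S$ consist of three incomparable elements $a,b,c$ above a least element. In $\underline{\mathcal{DU}S}$ and $\underline{\mathcal DS}$ the quantifiers are unions and intersections, and the existential-free predicates are the families of principal down-sets. In $\underline{\mathcal US}$ the universal-free predicates are the families of principal up-sets. Every down-set or up-set is a union of principal ones, so $\underline{\mathcal{DU}S}$ is a G\"odel doctrine.

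The meet map $m\colon\mathcal US\to S$ is surjective and preserves non-empty meets. So $W\mapsto m^{-1}(W)$ and $W\mapsto{\downarrow}m(W)$ preserve non-empty unions and intersections, and they exhibit $\underline{\mathcal DS}$ as a retract of $\underline{\mathcal{DU}S}$. The existential-free part of $\underline{\mathcal DS}$ is $\underline S$. If the maximal element $c$ were the meet of a universal-free family, that family would be constant, and $c$ would be universal-free. But $a\wedge b\le c$, while $a\not\le c$ and $b\not\le c$. So $\underline{\mathcal DS}$ is not a G\"odel doctrine.
\end{example}

\begin{example}[Longer prefixes]\label{prefix}
Let $Q$ be an alternating composite of at least three simple completions, with $\Sum$ outermost. Then $Q=\Dial\circ Q'$, where $Q'$ again has $\Sum$ outermost. The inclusion $\mathbf 1\to Q'(\mathbf 1)$ has a retraction, so $\Dial(\mathbf 1)$ is a retract of $Q(\mathbf 1)$. If $\Dial(\mathbf 1)\simeq Q(\fp')$, then $\mathbf 1\simeq Q'(\fp')$ by Proposition \ref{twice}. This is impossible, because the only $\cF$-free object of $\mathbf 1$ is the empty set. So the instances of $Q$ are not closed under retracts. By duality the same is true when $\Prod$ is outermost.
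\end{example}

\section{Conclusion}
Theorem \ref{main} shows that, for simple quantifiers, the axioms of a G\"odel fibration follow from G\"odel's two quantifier clauses, once the translation acts on proofs. Translating a second time produces an idempotent that is also a quantifier, and an idempotent projection is an identity. For dependent quantifiers this idempotent can be non-trivial, and Theorem \ref{exact} shows that its failure to split is the only obstruction.

We leave two questions open. One is to describe intrinsically the retracts of G\"odel doctrines, which form a strictly larger class by Example \ref{posetal}. The other is whether translations also characterize variants of the construction, such as the Diller--Nahm variant.

\appendix
\section{A display class with a non-split idempotent}\label{appendix}
Let $\mB$ be the category of finite sets with an idempotent operation $x\mapsto x^\circ$, and of the maps commuting with it. This is the topos of finite actions of the multiplicative monoid $R=\{1,0\}$. We regard $R$ as an object of $\mB$, with $1^\circ=0^\circ=0$. For a fixed point $a\in X$, put $X_a=\{x\mid x^\circ=a\}$.

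\begin{definition}
Let $f\colon Y\to X$ be an arrow of $\mB$ and let $a\in X$ be fixed. We call $f$ \bemph{trivial at $a$} if $f^{-1}(X_a)\to X_a$ is bijective. We call $f$ \bemph{thick at $a$} if, for every fixed $b\in f^{-1}(a)$, there is $y\neq b$ with $y^\circ=b$ and $f(y)=a$. Let $\cF$ be the class of arrows that are trivial or thick at each fixed point.
\end{definition}

\begin{proposition}
The class $\cF$ is a display class, every arrow of $\cF$ has a dependent product in $\cF$ along every composable arrow of $\cF$, and there is an $\cF$-idempotent that does not split.
\end{proposition}
\begin{proof}
\textit{Pullbacks.} Isomorphisms are trivial everywhere. Thickness at $a$ depends only on the fibre $f^{-1}(a)$. So the pullback of $f$ along $u$ is thick, respectively trivial, at $a'$ whenever $f$ is so at $u(a')$.

\textit{Composition.} Let $h\colon Z\to Y$ and $f\colon Y\to X$ be in $\cF$. If $f$ is trivial at $a$, there is a single fixed point $b$ over $a$, and $fh$ has at $a$ whichever property $h$ has at $b$. Suppose that $f$ is thick at $a$. Let $c\in Z$ be a fixed point over $a$, and put $b=h(c)$. If $h$ is thick at $b$, there is $z\neq c$ with $z^\circ=c$ and $h(z)=b$. If $h$ is trivial at $b$, choose $y\neq b$ with $y^\circ=b$ and $f(y)=a$, and let $z$ be its preimage. In both cases $z\ne c$, $z^\circ=c$ and $fh(z)=a$. So $fh$ is thick at $a$.

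\textit{Dependent products.} Let $f\colon X\to U$ be in $\cF$, let $g\colon U\to I$ be any arrow, and let $k\colon Z\to I$ be the dependent product computed in the topos. We show that $k\in\cF$. Take a fixed point $a\in I$ and put $V=g^{-1}(a)$. If $f$ is trivial at every fixed point of $V$, then $f$ is invertible over $g^{-1}(I_a)$, and $k$ is trivial at $a$.

Otherwise $f$ is thick at some fixed $b\in V$. The elements of $k^{-1}(a)$ are the arrows $\tau\colon R\times V\to X$ of $\mB$ with $f\tau(m,v)=v$, and $\tau^\circ(m,v)=\tau(0,v)$. Let $\tau$ be fixed. Then $\tau(1,b)=\tau(0,b)$ is a fixed point over $b$, so there is $x\neq\tau(1,b)$ with $x^\circ=\tau(1,b)$ and $f(x)=b$. Changing the value of $\tau$ at $(1,b)$ to $x$ gives an element $\tau'\neq\tau$ of $k^{-1}(a)$ with $(\tau')^\circ=\tau$. So $k$ is thick at $a$.

\textit{The idempotent.} Let $J=R+R$, let $d\colon J\to1$, and let $\varepsilon(x)=x^\circ$. Both arrows are thick everywhere, so $(d,\varepsilon)$ is an $\cF$-idempotent. Any splitting of $\varepsilon$ passes through $K\cong1+1$, and $K\to1$ is neither trivial nor thick.
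\end{proof}

\end{document}
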